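\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{aspt}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kalman}{\mathcal{K}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of covariance fidelity for two-scale reduced random Kalman filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-scale reduced Kalman filters save computation by replacing the small scale uncertainty with a simple statistical model, and they compensate with covariance inflation. Majda and Tong proved that the Mahalanobis error of two such filters is dissipative, with bounds per degree of freedom that do not depend on the dimension. The hardest part of their proof estimates the time correlations of the unresolved scales. This paper shows that these correlations need not be estimated at all. One elementary inequality, valid for every realization of the noise, gives the dissipation for both filters in a single time step. The argument proves their covariance fidelity theorem in full, improves its constants, and removes its spectral gap hypothesis. An example shows that the new constant for the dynamically decoupled filter is optimal.
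\end{abstract}

\section{Introduction}
In atmosphere and ocean forecasting, the state has too many components for its full covariance matrix to be updated. A standard economy is to keep a detailed covariance for the large scales only, and to describe the small scales by prescribed statistics \cite{MH12}. The covariance that such a filter reports is no longer the covariance of its error. One then needs to know whether the report can be trusted, a property known as covariance fidelity.

Majda and Tong \cite{MT} established this property for the dynamically decoupled reduced Kalman filter (DRKF) and the general reduced Kalman filter (RKF). Their main tool is the Mahalanobis error. It appears as a Lyapunov function in earlier stability results \cite{Bou93,RGYU99}, and it was also applied to ensemble filters in \cite{MT18}. The proofs in \cite{MT} expand the square of the error and bound the resulting terms separately. For RKF the cross term has mean zero. For DRKF it does not, because the small scales are correlated in time. This leads to an auxiliary error process, a moving average expansion, and a double sum of traces whose control requires a spectral gap. We know of no other proof of the DRKF bound.

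This paper avoids the expansion. The Kalman covariance update is the sum of a propagated part and a noise part. If the old error is measured against the old covariance, and the new noise against the noise part, then the new Mahalanobis error is bounded by a multiple of the sum of the two. This holds pathwise, so correlations play no role.

The inequality behind this step is classical. It is the subadditivity of $(x,P)\mapsto x^TP^{-1}x$ \cite{BV04}, and it underlies ellipsoidal state estimation with bounded disturbances \cite{Sch68,BR71}. Closely related inequalities handle unknown correlations in covariance intersection \cite{JU97} and in the stability theory of distributed filters \cite{BC14}. Our contribution is the observation that this inequality, with the right weight on the noise, replaces the whole correlation analysis of \cite{MT}. All facts that we use are proved below.

\subsection{Kalman updates with random coefficients}
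The signal $X_n\in\mathbb{R}^d$ and the observation $Y_n\in\mathbb{R}^q$ follow
\begin{equation}\label{sys:random}
X_{n+1}=A_nX_n+B_n+\xi_{n+1},\qquad Y_{n+1}=H_nX_{n+1}+\zeta_{n+1}.
\end{equation}
Given the history up to time $n$, the noises $\xi_{n+1}\sim\mathcal{N}(0,\Sigma_n)$ and $\zeta_{n+1}\sim\mathcal{N}(0,\sigma_n)$ are independent, and $\sigma_n$ is positive definite. The coefficients $(A_n,B_n,\Sigma_n,H_n,\sigma_n)$ are random but known to the filter. They may depend on past noise.

For a forecast covariance $\Chat$ and observation coefficients $(H,\sigma)$, the Kalman gain and the updated covariance are
\begin{equation}\label{eqn:update}
K=\Chat H^T(\sigma+H\Chat H^T)^{-1},\qquad \Kalman(\Chat)=\Chat-KH\Chat .
\end{equation}
We use the update only through its Joseph form, verified in Appendix \ref{sec:app}:
\begin{equation}\label{eqn:joseph}
\Kalman(\Chat)=(I-KH)\Chat(I-KH)^T+K\sigma K^T .
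\end{equation}

\subsection{The two reduced filters}
Split $X_n$ into $p$ large scale variables $X^L_n$ and $d-p$ small scale variables $X_n^S$. Split $B_n$, $\xi_n$ and $H_n=[H^L_n,H^S_n]$ accordingly, and fix an inflation $r>1$. We write the filters in the form that is used in the proofs of \cite{MT}, correcting a few misprints in their displayed definitions.

\subsubsection{DRKF}
This filter applies when the dynamics are decoupled:
\begin{equation}\label{eqn:block}
A_n=\operatorname{diag}(A^L_n,A^S_n),\qquad \Sigma_n=\operatorname{diag}(\Sigma^L_n,\Sigma^S_n).
\end{equation}
The small scales are not filtered. Their statistics are propagated and then absorbed into the observation noise:
\[
\mu^S_{n+1}=A_n^S\mu^S_n+B^S_n,\quad V^S_{n+1}=A^S_nV^S_n(A^S_n)^T+\Sigma^S_n,\quad \sigma^L_n=\sigma_n+H^S_nV^S_{n+1}(H^S_n)^T.
\]
The large scale mean and covariance are updated by
\begin{equation}\label{sys:DRKF}
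\begin{gathered}
\hat\mu^L_{n+1}=A^L_n\mu^L_n+B^L_n,\qquad \Chat^L_{n+1}=A^L_nC^L_n(A^L_n)^T+\Sigma^L_n,\\
\mu^L_{n+1}=\hat\mu^L_{n+1}+K^L_{n+1}(Y_{n+1}-H^S_n\mu^S_{n+1}-H^L_n\hat\mu^L_{n+1}),\qquad C^L_{n+1}=r\Kalman_L(\Chat^L_{n+1}).
\end{gathered}
\end{equation}
Here $K^L_{n+1}$ and $\Kalman_L$ are given by \eqref{eqn:update} with $(\Chat,H,\sigma)=(\Chat^L_{n+1},H^L_n,\sigma^L_n)$.

\subsubsection{RKF}
This filter needs no decoupling. Let $\bfP_L$ be the large scale projection and let $D_S$ be a fixed covariance supported on the small scales. The mean $\mu_n$ and the effective covariance $C^+_n$ are updated by
\begin{equation}\label{sys:RKF}
\begin{gathered}
\hat\mu_{n+1}=A_n\mu_n+B_n,\qquad \Chat_{n+1}=A_nC^+_nA_n^T+\Sigma_n,\\
\mu_{n+1}=\hat\mu_{n+1}+K_{n+1}(Y_{n+1}-H_n\hat\mu_{n+1}),\qquad C^+_{n+1}=r\bfP_L\Kalman(\Chat_{n+1})\bfP_L+D_S .
\end{gathered}
\end{equation}
Here $K_{n+1}$ and $\Kalman$ are given by \eqref{eqn:update} with $(\Chat,H,\sigma)=(\Chat_{n+1},H_n,\sigma_n)$.

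\subsection{Covariance fidelity}
The filter errors are $e^L_n=X^L_n-\mu^L_n$ and $e_n=X_n-\mu_n$. For a positive semidefinite (PSD) matrix $P$, we define the Mahalanobis norm by
\begin{equation}\label{eqn:maha}
\|x\|_P^2=\sup_v\,\{2v^Tx-v^TPv\}.
\end{equation}
This is the usual $x^TP^{-1}x$ when $P$ is invertible. More generally, it equals $x^TP^\dagger x$ for $x$ in the range of $P$, where $P^\dagger$ is the pseudoinverse (Appendix \ref{sec:app}). Our results can be summarized as follows.

\begin{theorem}\label{thm:main}
For DRKF on a decoupled system, with $V_n^S$ the small scale covariance given the coefficients,
\[
\tfrac1p\E\|e^L_n\|^2_{C^L_n}\le r^{-n}\,\tfrac1p\E\|e^L_0\|^2_{C^L_0}+\frac1{r-1}.
\]
For RKF, suppose that $\Kalman(\Chat_n)\preceq\beta^*C^+_n$ for all $n\ge n_0$, with $0<\beta^*<1$. Then for $n\geq n_0$,
\[
\tfrac1d\E\|e_n\|^2_{C^+_n}\le(\beta^*)^{n-n_0}\,\tfrac1d\E\|e_{n_0}\|^2_{C^+_{n_0}}+\frac{\beta^*}{1-\beta^*}.
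\]
If the noises are also independent of the coefficients, then $C_n^+$ dominates the conditional second moment of $e_n$ after a delay that is logarithmic in the error at time $n_0$.
\end{theorem}

This contains \cite[Theorem 1.1]{MT}, whose formal content is Theorems 2.1, 2.2 and 3.1 of that paper in the arXiv numbering. They follow from our Theorems \ref{thm:second}, \ref{thm:RKF} and \ref{thm:DRKF} respectively.

\subsection{Preliminaries}
Section \ref{sec:RKF} treats RKF and proves the pathwise inequality. Section \ref{sec:DRKF} applies the same inequality to DRKF, which completes the proof of Theorem \ref{thm:main}. Section \ref{sec:example} shows that the DRKF constant is optimal.

We write $x\otimes x=xx^T$, $\|P\|$ for the spectral norm, and $P\preceq Q$ when $Q-P$ is PSD. The $\sigma$-field $\F^c_n$ is generated by the initial covariances and the coefficients up to time $n$, and $\F^c=\vee_n\F^c_n$. All gains and filter covariances up to index $n+1$ are $\F^c_n$-measurable. The full history $\F_n$ also contains $X_0$, the initial means, and $\xi_k,\zeta_k$ for $k\le n$. Conditional expectation is written $\E_{\mathcal G}$, and relations between random quantities hold almost surely. A $\mathcal G$-measurable matrix can be taken out of $\E_{\mathcal G}$ on each event where it is bounded, so no moment conditions on the coefficients are needed.

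\section{Covariance fidelity of RKF}\label{sec:RKF}
The projection in \eqref{sys:RKF} may lose covariance. As in \cite[Assumption 2.1]{MT}, we require that the inflation eventually makes up for the loss.

\begin{aspt}[Acceptable reduction]\label{aspt:RKF}
There are $n_0\ge0$ and $\beta^*\in(0,1)$ such that $\Kalman(\Chat_n)\preceq\beta^*C^+_n$ for all $n\ge n_0$.
\end{aspt}

Put $G_n=I-K_{n+1}H_n$. Subtracting \eqref{sys:RKF} from \eqref{sys:random} gives
\begin{equation}\label{eqn:rec}
e_{n+1}=F_ne_n+\eta_{n+1},\qquad F_n=G_nA_n,\qquad \eta_{n+1}=G_n\xi_{n+1}-K_{n+1}\zeta_{n+1}.
\end{equation}
Given $\F_n$, the vector $\eta_{n+1}$ is centered with covariance $Q_n=G_n\Sigma_nG_n^T+K_{n+1}\sigma_nK_{n+1}^T$. By \eqref{eqn:joseph} and Assumption \ref{aspt:RKF},
\begin{equation}\label{eqn:budget}
F_nC^+_nF_n^T+Q_n=\Kalman(\Chat_{n+1})\preceq\beta^*C^+_{n+1},\qquad n\ge n_0 .
\end{equation}
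Everything in this section follows from \eqref{eqn:rec} and \eqref{eqn:budget}.

\subsection{Second moment of the error}
The noises are called independent of the coefficients if
\begin{equation}\label{eqn:indep}
(\xi_{n+1},\zeta_{n+1})\sim\mathcal N(0,\operatorname{diag}(\Sigma_n,\sigma_n))\quad\text{given }\F^c\vee\F_n .
\end{equation}
The induction used in \cite{MT} for this case is already short, and we keep its idea.

\begin{theorem}\label{thm:second}
Suppose that Assumption \ref{aspt:RKF} and \eqref{eqn:indep} hold. Let $S_n=\E_{\F^c}\,e_n\otimes e_n$, and let $\psi$ satisfy $S_{n_0}\preceq\psi C^+_{n_0}$. Then
\[
S_n\preceq\max\{1,(\beta^*)^{n-n_0}\psi\}\,C^+_n,\qquad n\ge n_0 .
\]
In particular, $S_n\preceq C^+_n$ for every $n\ge n_0$ with $n\ge n_0+\lceil-\log\psi/\log\beta^*\rceil$.
\end{theorem}

\begin{proof}
By \eqref{eqn:indep}, $S_{n+1}=F_nS_nF_n^T+Q_n$. If $S_n\preceq aC^+_n$ with $a\ge1$, then \eqref{eqn:budget} gives
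\[
S_{n+1}\preceq a(F_nC^+_nF_n^T+Q_n)\preceq a\beta^*C^+_{n+1}.
\]
The claim follows by induction on $n$.
\end{proof}

The choice $\psi=\|S_{n_0}[C^+_{n_0}]^{-1}\|$ gives the waiting time of \cite[Theorem 2.1]{MT}. It is admissible because $SC^{-1}$ is similar to $C^{-1/2}SC^{-1/2}$, and a norm bounds every eigenvalue. The proof works for each realization of the coefficients, so $\psi$ and $n_0$ may depend on them. When $S_n\preceq C_n^+$ holds almost surely, averaging gives $\E\,e_n\otimes e_n\preceq\E C^+_n$.

\subsection{Mahalanobis error dissipation}
We now drop \eqref{eqn:indep}. The following lemma is the only tool needed for the dissipation of either filter.

\begin{lem}\label{lem:key}
Let $F$ be an $m\times m$ matrix, let $P,Q,P'$ be $m\times m$ PSD matrices, and let $\beta>0$.
\begin{enumerate}
\item[(a)] If $FPF^T+Q\preceq\beta P'$, then for all vectors $x,y$,
\[
\|Fx+y\|^2_{P'}\le\beta\big(\|x\|^2_P+\|y\|^2_Q\big).
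\]
\item[(b)] If $y$ is random, $Q$ is $\mathcal G$-measurable and $\E_{\mathcal G}\,y\otimes y\preceq Q$, then $\E\|y\|^2_Q\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For any $w$, put $v=\beta w$ and $u=F^Tw$. The hypothesis gives
\[
2v^T(Fx+y)-v^TP'v\le\beta\big[(2u^Tx-u^TPu)+(2w^Ty-w^TQw)\big]\le\beta\big(\|x\|^2_P+\|y\|^2_Q\big).
\]
Take the supremum over $v$.

(b) The component of $y$ in the kernel of $Q$ has conditional second moment zero, so $y$ lies in the range of $Q$. Hence $\E_{\mathcal G}\|y\|^2_Q=\tr(Q^\dagger\,\E_{\mathcal G}\,y\otimes y)\le\tr(Q^\dagger Q)\le m$.
\end{proof}

\begin{theorem}\label{thm:RKF}
Under Assumption \ref{aspt:RKF}, for all $n\ge n_0$,
\[
\E\|e_n\|^2_{C^+_n}\le(\beta^*)^{n-n_0}\E\|e_{n_0}\|^2_{C^+_{n_0}}+\frac{\beta^*d}{1-\beta^*}.
\]
\end{theorem}

\begin{proof}
By \eqref{eqn:rec}, \eqref{eqn:budget} and Lemma \ref{lem:key}(a),
\[
\|e_{n+1}\|^2_{C^+_{n+1}}\le\beta^*\big(\|e_n\|^2_{C^+_n}+\|\eta_{n+1}\|^2_{Q_n}\big).
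\]
By Lemma \ref{lem:key}(b), $\E\|\eta_{n+1}\|^2_{Q_n}\le d$. Take expectations and iterate.
\end{proof}

This implies \cite[Theorem 2.2]{MT}, where the last term is $2d/(1-\beta^*)$.

\subsection{Exponential stability}
Two runs of RKF that differ only in their initial means are separated at time $n$ by $F_{n-1}\cdots F_0$ times the initial difference. The stability corollary of \cite{MT} is the case $y=0$ of the lemma.

\begin{cor}\label{cor:stable}
Under Assumption \ref{aspt:RKF}, if $C^+_{n_0}$ is invertible and $\sup_n\|C^+_n\|<\infty$, then
\[
\limsup_{n\to\infty}\tfrac1n\log\|F_{n-1}\cdots F_0\|\le\tfrac12\log\beta^* .
\]
\end{cor}

\begin{proof}
Since $|z|^2\le\|P\|\,\|z\|^2_P$, iterating Lemma \ref{lem:key}(a) with $y=0$ gives
\[
|F_{n-1}\cdots F_{n_0}x|^2\le\|C^+_n\|\,(\beta^*)^{n-n_0}\|x\|^2_{C^+_{n_0}}.
\]
The first $n_0$ factors do not affect the rate.
\end{proof}

\section{Covariance fidelity of DRKF}\label{sec:DRKF}
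The DRKF error is also driven by the small scale fluctuation $\Delta X^S_n=X^S_n-\mu^S_n$, which satisfies
\begin{equation}\label{eqn:fluct}
\Delta X^S_{n+1}=A^S_n\Delta X^S_n+\xi^S_{n+1}.
\end{equation}
This sequence is correlated with the current error. Lemma \ref{lem:key} allows any such correlation, so we need information about one time only.

\begin{aspt}[Small scale covariance]\label{aspt:DRKF}
For every $n\ge0$, $\ \E_{\F^c_n}\,\Delta X^S_n\otimes\Delta X^S_n\preceq V^S_n$.
\end{aspt}

This holds with equality in the setting of \cite[Theorem 3.1]{MT}. There $\mu^S_n$ and $V^S_n$ are the mean and covariance of $X^S_n$ given the coefficients, and the small scale noise is assumed independent of the coefficients. Indeed, $\xi^S_{n+1}$ is then $\mathcal N(0,\Sigma^S_n)$ given $\F^c$ and the small scale past. So \eqref{eqn:fluct} carries the identity $\E_{\F^c}\,\Delta X^S_n\otimes\Delta X^S_n=V^S_n$ from time $0$ to all times, and conditioning on $\F^c_n$ gives the assumption.

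\begin{theorem}\label{thm:DRKF}
Apply DRKF \eqref{sys:DRKF} to system \eqref{sys:random} with the decoupling \eqref{eqn:block}. Under Assumption \ref{aspt:DRKF}, for all $n\ge0$,
\begin{equation}\label{eqn:DRKFbound}
\E\|e^L_n\|^2_{C^L_n}\le r^{-n}\E\|e^L_0\|^2_{C^L_0}+\frac p{r-1}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $n$ and write $K=K^L_{n+1}$, $G=I-KH^L_n$ and $F=GA^L_n$. Then $e^L_{n+1}=Fe^L_n+\eta$, where
\[
\eta=G\xi^L_{n+1}-K\zeta_{n+1}-KH^S_n(\xi^S_{n+1}+A^S_n\Delta X^S_n).
\]
Given $\F_n$, the vector $\Delta X^S_n$ is known, while $\xi^L_{n+1}$, $\xi^S_{n+1}$ and $\zeta_{n+1}$ are independent and centered. Conditioning on $\F_n$ and then on $\F^c_n$, we obtain from Assumption \ref{aspt:DRKF} that
\begin{equation}\label{eqn:noise}
\E_{\F^c_n}\,\eta\otimes\eta\preceq G\Sigma^L_nG^T+K\big[\sigma_n+H^S_nV^S_{n+1}(H^S_n)^T\big]K^T=:Q .
\end{equation}
The bracket is $\sigma^L_n$, so \eqref{eqn:joseph} gives
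\begin{equation}\label{eqn:budgetD}
FC^L_nF^T+Q=\Kalman_L(\Chat^L_{n+1})=r^{-1}C^L_{n+1}.
\end{equation}
The two parts of Lemma \ref{lem:key} now yield
\[
\E\|e^L_{n+1}\|^2_{C^L_{n+1}}\le r^{-1}\big(\E\|e^L_n\|^2_{C^L_n}+p\big),
\]
and iteration gives \eqref{eqn:DRKFbound}.
\end{proof}

\begin{rem}
The bound in \cite[Theorem 3.1]{MT} is
\[
\frac2{r^n}\E\|e^L_0\|^2_{C^L_0}+\frac{2p(1+\gamma_\sigma)}{r-1}+\frac{4\sqrt{\lambda_Sr}\,p\gamma_\sigma}{(\sqrt r-1)(1-\sqrt{\lambda_S})}.
\]
Here $\gamma_\sigma\ge0$ measures the small scale share of $\sigma^L_n$, and $\lambda_S<1$ is an assumed contraction rate of the small scale dynamics. The right side of \eqref{eqn:DRKFbound} is at most half of this, whatever the values of $\gamma_\sigma$ and $\lambda_S$, and it needs no contraction.

The saving comes from \eqref{eqn:budgetD}. In \cite{MT}, this relation is used to bound the propagated part and the noise part by $r^{-1}C^L_{n+1}$ separately, which leaves the cross term to be estimated. Using the bound on their sum already accounts for the cross term.
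\end{rem}

Theorem \ref{thm:main} is now proved. Because of \eqref{eqn:budgetD}, the proof of Corollary \ref{cor:stable} also applies to DRKF, with $n_0=0$ and $\beta^*=1/r$. The same relation gives a matrix bound for DRKF, which \cite{MT} does not provide.

\begin{proposition}\label{prop:matrix}
Assume \eqref{eqn:block}, \eqref{eqn:indep} and $\E_{\F^c}\,\Delta X^S_0\otimes\Delta X^S_0\preceq V^S_0$. Let $S^L_n=\E_{\F^c}\,e^L_n\otimes e^L_n$, and let $\psi\geq0$ satisfy $S^L_0\preceq\psi C^L_0$. Then
\[
S^L_n\preceq\Big(r^{-n}\psi+\frac1{r-1}\Big)C^L_n,\qquad n\geq 0 .
\]
\end{proposition}

\begin{proof}
Under these hypotheses, Assumption \ref{aspt:DRKF} and \eqref{eqn:noise} hold with $\F^c$ in place of $\F^c_n$, by the same computations. For $a>0$ we have
\[
(x+y)\otimes(x+y)\preceq(1+a^{-1})\,x\otimes x+(1+a)\,y\otimes y,
\]
since the difference of the two sides is $a^{-1}(x-ay)\otimes(x-ay)$. This is the basic bound of covariance intersection \cite{JU97}. Take $x=Fe^L_n$ and $y=\eta$. If $S^L_n\preceq aC^L_n$, then
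\[
S^L_{n+1}\preceq(1+a)(FC^L_nF^T+Q)=r^{-1}(1+a)\,C^L_{n+1}.
\]
The sequence $a_n=r^{-n}\psi+1/(r-1)$ satisfies $a_{n+1}=r^{-1}(1+a_n)$, so the claim follows by induction.
\end{proof}

\section{An example}\label{sec:example}
It may seem wasteful to ignore the correlations. A model with one mode at each scale shows that the resulting constant is the best one in terms of $p$ and $r$. Take $0<\rho<1$, $\sigma>0$, and
\[
A_n=\operatorname{diag}(1,\rho),\quad B_n=0,\quad \Sigma_n=\operatorname{diag}(0,1-\rho^2),\quad H_n=[1,1],\quad \sigma_n=\sigma .
\]
Let $X^L_0=\mu_0^L=\mu^S_0=0$, $X^S_0\sim\mathcal N(0,1)$, $V^S_0=1$ and $C^L_0=(r-1)(1+\sigma)$. The hypotheses of \cite[Theorem 3.1]{MT} hold with $\lambda_S=\rho^2$. For all $n$ we have $V^S_n=1$, $C^L_n=C^L_0$ and $K^L_{n+1}=1-r^{-1}$, so
\[
e^L_{n+1}=r^{-1}e^L_n-(1-r^{-1})(X^S_{n+1}+\zeta_{n+1}).
\]
Since $\E X^S_jX^S_k=\rho^{|j-k|}$,
\[
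\lim_{n\to\infty}\E\|e^L_n\|^2_{C^L_n}
=\frac{(1-r^{-1})^2}{C^L_0}\sum_{j,k\ge0}\frac{\rho^{|j-k|}+\sigma\mathbf 1_{j=k}}{r^{j+k}}
=\frac1{(r+1)(1+\sigma)}\Big(\frac{r+\rho}{r-\rho}+\sigma\Big).
\]
As $\rho\to1$ and $\sigma\to0$, this tends to $1/(r-1)$. Taking $p$ independent copies shows that $p/(r-1)$ in \eqref{eqn:DRKFbound} cannot be replaced by any smaller function of $p$ and $r$.

\section{Conclusion and discussion}
For both reduced filters, the error follows a recursion $e_{n+1}=Fe_n+\eta$, and the reported covariances satisfy $FPF^T+Q\preceq\beta P'$, where $Q$ bounds the second moment of $\eta$. These two facts give the whole covariance fidelity theorem. We close with two comments on the scope of the argument.
\begin{itemize}
\item Only conditional first and second moments of the noises were used, so the results extend to non-Gaussian noises with the same conditional moments.
\item Fidelity compares the error with the reported covariance. A mean square error bound follows from $|e|^2\le\|P\|\,\|e\|^2_P$ once that covariance is bounded. Bounds on the reported covariances, and offline tests for Assumption \ref{aspt:RKF}, are the separate subject of \cite[Section 4]{MT}. They are neither used nor reproved here.
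\end{itemize}

\appendix
\section{Matrix identities}\label{sec:app}
\emph{The Joseph form.} The right side of \eqref{eqn:joseph} expands to
\[
\Chat-KH\Chat-\Chat H^TK^T+K(\sigma+H\Chat H^T)K^T .
\]
The last two terms cancel by the definition of $K$.

\emph{The Mahalanobis norm.} If $x=Pu$, then $2v^Tx-v^TPv=u^TPu-(v-u)^TP(v-u)$. The supremum in \eqref{eqn:maha} is therefore $u^TPu=x^TP^\dagger x$. If $x$ is not in the range of $P$, taking $v$ along the component of $x$ in the kernel of $P$ shows that the supremum is infinite.

\end{document}
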